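# Projectively flat and Douglas general (α,β)-metrics: the converse of the Yu–Zhu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Zhu gave a sufficient condition for a metric $\alpha\phi(b^2,\beta/\alpha)$ to be locally projectively flat. They conjectured that it is necessary for non-Randers metrics in dimension $n\ge3$. We prove a necessary and sufficient condition, both for projective flatness and for the Douglas property, assuming only that each tangent norm is an $(\alpha,\beta)$-norm plus a linear form. The conjecture holds with two exceptions, both of which occur. We also classify the locally projectively flat metrics of this class on closed manifolds.

## 1. Introduction

Finsler metrics are smooth and strongly convex, but need not be reversible. A metric is *Douglas* if locally it has the oriented unparametrized geodesics of a torsion-free affine connection. It is *locally projectively flat* if this connection can be chosen flat. Riemannian norms count as Randers norms. We write $b=\|\beta\|_\alpha$ and $s=\beta/\alpha$.

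Say that $F$ has *Yu–Zhu form* if $F=\alpha\phi(b^2,s)$, where $\alpha$ has constant curvature, $\beta$ is closed and conformal, and
$$\phi_{22}=2(\phi_1-s\phi_{12})\tag{1}$$
at the values of $(b^2,s)$ that occur. Yu and Zhu [YZ, Theorem 1.2] proved that such metrics are locally projectively flat. They claimed, without proof, that for $n\ge3$ every non-Randers locally projectively flat metric $\alpha\phi(b^2,s)$ can be rewritten in this form. We call this the *Yu–Zhu conjecture*.

### Previous results

* For $\phi=\phi(s)$, Shen [S] characterized projective flatness. Yu [Y1, Y2] reduced the projectively flat and Douglas cases to closed conformal 1-forms by deforming $\alpha$ and $\beta$. Yang [Ya] classified the forward complete non-Randers projectively flat metrics.
* For $\phi=\phi(b^2,s)$, Li and Shen [LS] classified the projectively flat metrics *assuming that the given $\alpha$ is projectively flat*. Wang and Li [WL] gave differential equations for the Douglas property when $\beta$ is not parallel, and solved the equation for $\phi$.
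* Other results assume a product structure or an isometry group from the start. Examples are warped products [LM] and cylindrically symmetric metrics [SLL].

To my knowledge the conjecture has remained open. I also know of no classification for the full class $\alpha\phi(x,\beta/\alpha)$ of [YZ, Definition 3.1], where $\phi$ depends arbitrarily on the point.

### New results

Call a Minkowski norm on an $n$-dimensional space *axial* if, after subtracting a linear form, it is invariant under a conjugate of the standard subgroup $O(n-1)\subset GL(n)$. A Finsler metric is *axial* if all its tangent norms are. Nothing is assumed about how the subgroup depends on the point. Every metric $\alpha\phi(x,\beta/\alpha)+\gamma$, with $\gamma$ any 1-form, is axial.

Let $M^*$ be the set of points whose tangent norm is not Randers. A *normal form* of $F$ is an expression
$$F=\alpha\,\phi\Big(\tau,\frac{d\tau}{\alpha}\Big)+\gamma,\qquad \nabla^2\tau=c(\tau)\,\alpha^2,\qquad c\,\phi_{ss}=\phi_\tau-s\phi_{\tau s},\qquad d\gamma=0.\tag{2}$$
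Here $\alpha$ is a Riemannian metric, $\nabla$ is its Levi-Civita connection, and $\tau$ is a function.

For $\beta=d\tau$ we have $d(b^2)=2c\,d\tau$. So where $\beta\neq0$, a Yu–Zhu form is locally a normal form. The difference is that (2) uses the potential $\tau$ as a variable instead of $b^2$.

**Theorem A.** *Let $F$ be axial, $n\ge3$, and $x_0\in M^*$.*

1. *$F$ is Douglas near $x_0$ if and only if it has a normal form near $x_0$. In that case $F$ has the same geodesics as the Riemannian metric $\alpha$.*
2. *$F$ is locally projectively flat near $x_0$ if and only if it has such a normal form with $\alpha$ of constant curvature.*
3. *If all tangent norms are $(\alpha,\beta)$-norms, one can take $\gamma=0$.*

**Theorem B (resolution of the conjecture).** *Let $F$ be locally projectively flat, $n\geq 3$, and suppose all its tangent norms are $(\alpha,\beta)$-norms. On each component $M'$ of $M^*$, one of the following holds.*

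1. *$F$ is a locally Minkowski metric plus a closed 1-form.*
2. *There is a totally geodesic hypersurface $\Sigma$, closed in $M'$ and possibly empty, such that $F$ has Yu–Zhu form near every point of $M'\setminus\Sigma$.*

*Neither alternative 1 nor the hypersurface $\Sigma$ can be omitted, even for metrics $\alpha\phi(b^2,s)$.*

The next theorem has no non-Randers hypothesis. On the unit sphere $S^n\subset\mathbb R^{n+1}$, let $\alpha$ be the round metric and $\tau$ the last coordinate. Put $\beta=d\tau$, so that $b^2=1-\tau^2$. For $f\in C^\infty[0,1]$, the formula of [YZ, §5] gives
$$F_f=\alpha\,\phi_f(b^2,s),\qquad \phi_f=f(b^2-s^2)+2s\int_0^s f'(b^2-\sigma^2)\,d\sigma .\tag{3}$$

**Theorem C.** *An axial metric on a closed connected manifold $M$ of dimension $n\ge3$ is locally projectively flat if and only if it is a closed 1-form plus one of the following:*

* *(a) a Riemannian metric of constant curvature;*
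* *(b) a locally Minkowski metric;*
* *(c) a metric whose universal cover is $(S^n,F_f)$, where $f(t)>0$ and $f(t)+2tf'(t)>0$ on $[0,1]$.*

On the interior of $M\setminus M^*$ the local problem is classical: a Randers metric $\alpha+\beta$ is Douglas exactly when $\beta$ is closed [BM]. Together with Theorem A, this determines the local structure on an open dense set. Section 6 shows that Theorem A can fail at the remaining points, and that it fails for $n=2$.

Splitting equations by parity in the directions transverse to $\beta$ is a device used in [S, LS, WL]. The averaging in Lemma 2 follows the idea of the Binet–Legendre metric [MT]. The proofs do not use the earlier classifications.

## 2. Preliminaries

Let $\Lambda$ be smooth and positively 1-homogeneous on $TM\setminus0$. Its Euler–Lagrange covector along a regular curve is $E_i(\Lambda)=\frac{d}{dt}\Lambda_{y^i}-\Lambda_{x^i}$. It is linear in $\Lambda$, and $E(\gamma)=d\gamma(\dot x,\cdot)$ for a 1-form $\gamma$. For a Finsler metric, the solutions of $E=0$ are the orientation-preserving reparametrizations of geodesics.

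**Lemma 1.** *Let $\alpha$ be a Riemannian metric.*

*(a) If $\nabla^2\tau=c\alpha^2$ and $\Lambda=\alpha\phi(\tau,d\tau/\alpha)$, then along an $\alpha$-geodesic with unit velocity $y$,*
$$E(\Lambda)=(c\phi_{ss}-\phi_\tau+s\phi_{\tau s})(d\tau-s\,y^\flat).$$

*(b) If any $\Lambda$ satisfies $E(\Lambda)=0$ along all $\alpha$-geodesics, then its fibre Hessian $\Lambda_{yy}(x,\dot x)$ is parallel along them.*

*Proof.* Write a semicolon for the horizontal covariant derivative of $\alpha$. Along $\alpha$-geodesics, $E_i=y^k\Lambda_{y^i;k}-\Lambda_{;i}$.

(a) We have $\dot\tau=s$, $\dot s=c$ and $\Lambda_y=(\phi-s\phi_s)y^\flat+\phi_s\,d\tau$. The horizontal derivative of $\Lambda$ is $\phi_\tau d\tau+c\phi_sy^\flat$. Substitution gives the formula.

(b) Differentiating $E_i=0$ in $y^j$ gives $y^k\Lambda_{y^iy^j;k}+\Lambda_{y^i;j}-\Lambda_{y^j;i}=0$. Take the symmetric part. ∎

In Sections 2–5, $F$ is axial and $m=n-1\ge2$.

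**Lemma 2.** *The set $M^*$ is open. On it there is a canonical smooth decomposition $F=L+\gamma$, with $\gamma$ a 1-form, and there are smooth local frames $e_0,\dots,e_m$ with the following properties. For $y=ue_0+\sum_{a=1}^m w^ae_a$, the value $L(x,y)$ depends only on $x$, $u$ and $r=|w|$. Moreover,*
$$L(e_0)=L(-e_0)=L(e_a)=1 .\tag{4}$$
*The axis $\mathbb Re_0$, the hyperplane $\operatorname{span}(e_1,\dots,e_m)$, and the subgroup in the definition of "axial" are uniquely determined.*

*Proof.* Let $D_x\subset T_x^*M$ be the dual unit ball and $\kappa_x$ its centroid. Let $\varrho_x(y)^2$ be the mean of $((p-\kappa_x)(y))^2$ over $p\in D_x$. Then $\kappa$ is a smooth 1-form and $\varrho$ is a smooth Riemannian metric on $M$.

Adding a linear form to $F_x$ translates $D_x$, so it changes neither $F_x-\kappa_x$ nor $\varrho_x$. Both are therefore invariant under the given copy of $O(m)$. The norm $F_x$ is Randers exactly when $F_x-\kappa_x$ is a multiple of $\varrho_x$. This is a closed condition.

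Let $\mathfrak k_x\subset\mathfrak{so}(\varrho_x)$ be the subalgebra preserving $F_x-\kappa_x$. It contains $\mathfrak{so}(m)$, and $\mathfrak{so}(n)/\mathfrak{so}(m)\cong\mathbb R^m$ is an irreducible $\mathfrak{so}(m)$-module. Hence $\mathfrak k_x=\mathfrak{so}(m)$ for $x\in M^*$, which gives uniqueness.

The space $\mathfrak k_x$ is the kernel of the nonnegative quadratic form
$$T\longmapsto\int_{\varrho_x(y)=1}\big(d_y(F_x-\kappa_x)(Ty)\big)^2 .$$
This form is smooth in $x$ and has constant rank on $M^*$. So $\mathfrak k_x$, and the line it annihilates, vary smoothly.

Choose a $\varrho$-orthonormal frame with $e_0$ on this line, and let $\theta^i$ be the dual coframe. Define $L$ by subtracting from $F-\kappa$ the unique multiple of $\theta^0$ that makes its values at $\pm e_0$ equal. Then $L(e_i)=\frac12(F(e_i)+F(-e_i))>0$. Rescaling $e_0$, and all the $e_a$ by a common factor, gives (4). ∎

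For $r>0$ write
$$L=r\psi(x,z),\qquad z=u/r,\qquad A=\psi-z\psi_z=L_r,\qquad C=\psi_z=L_u,\qquad B=\psi_{zz}.$$
Then $A_z=-zB$, and $B>0$ by strong convexity. For $u\ne0$, the function $r\mapsto L(ue_0+re_1)$ is even and has positive second derivative. Also $A(0)=\psi(0)>0$. Hence
$$A>0,\qquad \lim_{z\to\pm\infty}|z|A=L_{rr}(\pm e_0)\in(0,\infty).\tag{5}$$

**Lemma 3.** *At a point of $M^*$, the functions $A$, $B$, $z^2B$ of $z$ are linearly independent. Moreover, no identity $C+k_0=k\,zA$ holds with constants $k_0,k$.*

*Proof.* A linear relation would give $A=(\lambda z^2+\nu)B$, with $\nu>0$ and $\lambda\ge0$. Then $A_z/A=-z/(\lambda z^2+\nu)$. So $A$ is a Gaussian or a multiple of $(\lambda z^2+\nu)^{-1/(2\lambda)}$, and (5) forces $\lambda=1$. Solving $\psi-z\psi_z=A$ gives $\psi=k_1\sqrt{z^2+\nu}+k_2z$. Thus the norm is Randers, a contradiction.

Differentiating $C+k_0=kzA$ would give the nontrivial relation $B=kA-kz^2B$. ∎

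## 3. The local structure

**Proposition 4.** *Suppose $F$ is Douglas. Then $d\gamma=0$ on $M^*$. Each point of $M^*$ has a neighbourhood $I\times N$, with $I$ an interval and $N$ a Riemannian manifold, on which*
$$L=r\,\psi(t,z),\qquad r=|\dot\xi|_N,\qquad z=\dot t/r,\qquad A_t=\nu(t)B.\tag{6}$$
*Here $(t,\xi)\in I\times N$, and $A,B$ are formed from this $\psi$. The $t$-lines are tangent to the axes, and the slices $\{t\}\times N$ are tangent to the hyperplanes of Lemma 2.*

*Proof.* Start with the frame of Lemma 2, and write $[e_i,e_j]=c_{ij}^ke_k$. The complete lift of $e_i$ to $TM$ is $e_i+c^k_{ji}y^j\partial/\partial y^k$, where $e_i$ acts at fixed frame components $y^j$. So, with $p_i=\partial L/\partial y^i$, the equation $E(F)=0$ reads
$$\dot p_i=e_iL+c_{ji}^k\,y^jp_k+d\gamma(e_i,y).\tag{7}$$

Equation (7) holds along the geodesics of an affine connection. Along these, $\dot u$ and $\dot w$ are quadratic in $(u,w)$. At a fixed point $x$, write
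$$\dot u=q_0u^2+u\langle q_1,w\rangle+\langle Tw,w\rangle,\qquad \dot w=u^2v+uHw+P(w),$$
where $P$ is a vector-valued quadratic form. With indices $a,b,d\in\{1,\dots,m\}$, define
$$X_a=e_a\psi,\quad l_a=c_{0a}^0,\quad \Omega_{ab}=c_{ba}^0,\quad S_{ab}=c_{0a}^b,\quad R(w)_a=c_{ba}^dw^bw^d,$$
$$l^\gamma_a=d\gamma(e_a,e_0),\qquad \Omega^\gamma_{ab}=d\gamma(e_a,e_b).$$
Of these quantities only $X$ depends on $z$. The matrices $\Omega$ and $\Omega^\gamma$ are skew.

Evaluate (7) at $(u,w)=(z,\omega)$ with $|\omega|=1$. There $p_0=C$, $p_a=A\omega^a$, and the derivative of $w/|w|$ is congruent to $\dot w$ modulo $\omega$. The components $i\ge1$ give
$$A\big(z^2v+zH\omega+P(\omega)\big)\equiv X+C(zl+\Omega\omega)+A\big(zS\omega+R(\omega)\big)+zl^\gamma+\Omega^\gamma\omega\pmod{\omega}.\tag{8}$$
The component $i=0$ gives
$$B\dot z+\langle X_z+Cl+l^\gamma,\omega\rangle+A\langle S\omega,\omega\rangle=e_0A,\tag{9}$$
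where
$$\dot z=z^2\big(q_0-\langle H\omega,\omega\rangle\big)+\langle T\omega,\omega\rangle+z\langle q_1-P(\omega),\omega\rangle-z^3\langle v,\omega\rangle .$$
We separate (8) and (9) into their even and odd parts in $\omega$.

*Step 1: the odd part of (8).* For each $z$, every $\omega$ is an eigenvector of $zA(H-S)-C\Omega-\Omega^\gamma$. So this matrix is scalar. Hence the symmetric part of $H-S$ is scalar, and
$$zA\operatorname{skew}(H-S)=C\Omega+\Omega^\gamma .$$
A nonzero entry of $\Omega$ would contradict Lemma 3. Thus $\Omega=0$, and setting $z=0$ gives $\Omega^\gamma=0$.

*Step 2: the even part of (8).* By (4), $X=0$ at $z=0$. Hence $P(\omega)\equiv R(\omega)\pmod\omega$. The remaining terms form a vector that is independent of $\omega$ and parallel to every $\omega$. Since $m\ge2$, it vanishes:
$$X=z^2Av-zCl-zl^\gamma.\tag{10}$$
In particular, $X_z+Cl+l^\gamma=(2zA-z^3B)v-zBl$.

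*Step 3: the odd part of (9).* After division by $z$, this becomes
$$2(A-z^2B)\langle v,\omega\rangle=B\langle l-q_1+P(\omega),\omega\rangle .$$
Lemma 3 gives $v=0$. Now (10) says $e_aL=-u(L_ul_a+l^\gamma_a)$. By continuity this also holds at $y=\pm e_0$. There $e_aL=0$ and $L_u=\pm1$, by (4). Hence $l=l^\gamma=0$, and so $X=0$.

These conclusions hold at every point. Thus $d\gamma=0$ and $d\theta^0=0$. Locally $\theta^0=dt$ and $\psi=\psi(t,z)$.

*Step 4: the even part of (9).* By Step 1, $\langle(H-S)\omega,\omega\rangle$ is independent of $\omega$. So for some $\lambda_0(x)$,
$$(A-z^2B)\langle S\omega,\omega\rangle+B\big(\lambda_0z^2+\langle T\omega,\omega\rangle\big)=A_t .$$
By Lemma 3, the numbers $\sigma=\langle S\omega,\omega\rangle$ and $\nu_0=\langle T\omega,\omega\rangle$ are independent of $\omega$. Therefore
$$A_t=\sigma A+\lambda z^2B+\nu_0B .\tag{11}$$
The functions $A,B,A_t$ depend only on $(t,z)$. By Lemma 3 again, the smooth coefficients $\sigma,\lambda,\nu_0$ depend only on $t$.

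Use the flow of $e_0$ to identify a neighbourhood with $I\times N$, so that $e_0=\partial_t$. The tensor $r^2=\sum_a(\theta^a)^2$ satisfies
$$\mathcal L_{e_0}r^2=-2\langle Sw,w\rangle=-2\sigma r^2.$$
Thus $r=k_1(t)\bar r$, where $k_1'=-\sigma k_1$ and $\bar r$ is a fixed Riemannian metric on $N$.

*Step 5: normalization.* Put $d\bar t=k_2(t)\,dt$, where $k_2>0$ is chosen so that $(k_1k_2)'=-\lambda k_1k_2$. In terms of $\bar t$ and $\bar r$,
$$\bar z=k_1k_2z,\qquad\bar\psi=k_1\psi,\qquad\bar A=k_1A,\qquad\bar B=B/(k_1k_2^2).$$
Differentiate at fixed $\bar z$, using $A_z=-zB$ and (11):
$$k_2\bar A_{\bar t}=k_1'A+k_1A_t-k_1\lambda z^2B=k_1\nu_0B .$$
Dropping the bars gives (6), with $\nu=k_1^2k_2\nu_0$. ∎

Equation (11) corresponds to the Douglas equation for warped products in [LM]. Here the warped product structure is a conclusion rather than a hypothesis.

Call a structure as in Proposition 4 a *product chart*. In a product chart, for curves parametrized so that $|\xi'|_N=1$, the Euler–Lagrange equations of $L$ are
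$$Bt''=A_t,\qquad \nabla^N_{\xi'}(A\xi')=0.$$
The first implies that $A$ is constant along the curve, since $A'=zA_t-zBt''$. So the geodesics not tangent to the axis are given by
$$t''=\nu(t),\qquad \xi\text{ a unit-speed geodesic of }N.\tag{12}$$

### Proof of Theorem A

If $F$ has a normal form, Lemma 1(a) shows that it has the geodesics of $\alpha$. So it is Douglas.

Conversely, let $F$ be Douglas and take a product chart at $x_0$. After shrinking $I$, choose $U(t)>0$ with $U'=-2\nu$, and set
$$\alpha^2=\frac{dt^2}{U^2}+\frac{r^2}{U}.\tag{13}$$
This metric has $\psi=\sqrt{z^2+U}/U$, $A=(z^2+U)^{-1/2}$ and $B=(z^2+U)^{-3/2}$. It therefore satisfies (6) with the same $\nu$. By (12), $E(L)=0$ along $\alpha$-geodesics with $r\ne0$, and by continuity along all of them.

Put $d\rho=dt/U$ and $b=U^{-1/2}$, so that $\alpha^2=d\rho^2+b^2r^2$. Define $\tau$ by $d\tau=b\,d\rho$. The Hessian formula for a warped product gives
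$$\nabla^2\tau=c\,\alpha^2,\qquad c=b_\rho=\nu\,U^{-1/2}.\tag{14}$$

The quotient $L/\alpha$ is a smooth function of $\tau$ and of the angle $\vartheta$ with $\nabla\tau$. It is even and $2\pi$-periodic in $\vartheta$. By Whitney's theorem [W], a smooth even function is a smooth function of the square of its variable, also with parameters. Applying this at $\vartheta=0$ and $\vartheta=\pi$ shows that $L/\alpha$ is a smooth function $\phi$ of $\tau$ and $s=b\cos\vartheta$ on $|s|\le b$. Lemma 1(a) now gives the equation for $\phi$ in (2). This proves part 1.

Part 2 follows from part 1 and Beltrami's theorem.

For part 3, the uniqueness in Lemma 2 shows that $F$ and $L$ are invariant under the same group at each point. So $\gamma$ is invariant too, and is a multiple of $d\tau$. Since it is closed, $\gamma=g(\tau)\,d\tau$. Replacing $\phi$ by $\phi+g(\tau)s$ preserves the equation in (2). ∎

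## 4. Proof of Theorem B

We need two more facts about product charts.

**Changes of chart.** On a small overlap of two product charts we have $\tilde t=\tilde t(t)$. By Lemma 2, $\tilde r=kr$ for some positive function $k$. Comparing the two expressions for $L$ at $z=0$ shows that $k$ depends only on $t$. Both $r$ and $\tilde r$ descend to the local space of $t$-lines, so $k$ is constant.

By (12), $\tilde t_t\,\nu+\tilde t_{tt}\,z^2$ must be independent of $z$. So $\tilde t$ is affine in $t$:
$$\tilde t=at+a',\qquad\tilde r=kr,\qquad\tilde\nu=a\nu/k^2 .\tag{15}$$
Conversely, every such change gives a product chart. Thus $t,r,\nu$ and $B$ can be continued along any path in $M^*$. The zero set of $\nu$ and the sign of $\nu\,dt(y)$ do not depend on the chart.

**Projective flatness.** Suppose that (13) has constant curvature $\mu$. The warped product formulas give $b_{\rho\rho}=-\mu b$, and show that $N$ has constant curvature $K=b_\rho^2+\mu b^2$. By (14), these equations read $U\nu'+\nu^2=-\mu$ and $KU=\nu^2+\mu$. Hence
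$$\nu'=-K,\qquad \mu=KU-\nu^2 .\tag{16}$$
The sign of $K$ is constant on each component $M'$ of $M^*$. Since $\nu$ is affine in $t$, either $\nu\equiv0$ on $M'$, or its zero set is a possibly empty smooth hypersurface.

*Suppose $\nu\equiv0$.* Then $N$ is flat and $\psi_t-z\psi_{tz}=0$, so $\psi_t=g(t)z$. The condition $L(\partial_t)=L(-\partial_t)$ forces $g=0$. Thus $L$ is locally Minkowski, and $F=L+\gamma$ with $\gamma$ closed. This argument applies to every locally projectively flat axial metric.

*Otherwise* put $\Sigma=\{\nu=0\}$. It is totally geodesic by (12). Near a point outside $\Sigma$, take the normal form constructed above, with $\gamma=0$. By (14), $c\ne0$, so $b^2$ can replace $\tau$ as a variable. Since $\partial_\tau=2c\,\partial_{b^2}$, the equation in (2) becomes (1).

Example 1 below shows that both exceptions occur. ∎

## 5. Closed manifolds

The local analysis says nothing at Randers points. The next lemma shows that certain paths cannot approach them.

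**Lemma 5.** *Let $F$ be Douglas, and fix a product chart at $x_0\in M^*$. Let $Z$ be the set of endpoints of those paths in $M^*$ from $x_0$ along which $\Delta=2\int\nu\,dt$ stays nonnegative, the chart being continued along the path. Then the closure of $Z$ in $M$ lies in $M^*$.*

*Proof.* Differentiating $A_t=\nu B$ in $z$ gives $zB_t+\nu B_z=0$. Consequently, along such a path,
$$B\big(x,\operatorname{sgn}(z)\sqrt{z^2+\Delta}\big)=B(x_0,z)\qquad(z\ne0).\tag{17}$$

Suppose points $x_k\in Z$, with final values $\Delta_k$, converge to a Randers point. At that point $F-\kappa=\lambda\varrho$ for some $\lambda>0$, in the notation of Lemma 2. By compactness of the set of orthonormal pairs,
$$\frac{F_{yy}(x_k,y)(\eta,\eta)}{\lambda\varrho_{yy}(x_k,y)(\eta,\eta)}\longrightarrow1$$
uniformly over all linearly independent $y,\eta$.

In the continued chart at $x_k$, take $\eta=\partial_t$, $r(y)=1$ and $dt(y)=\zeta$. The numerator is $B(x_k,\zeta)$. Since $\varrho$ is $O(m)$-invariant, the denominator has the form $(a_k\zeta^2+a_k')^{-3/2}$. By (17),
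$$B(x_0,z)^{-2/3}=\lim_{k\to\infty}\big(a_k(z^2+\Delta_k)+a_k'\big)\qquad(z\neq0).$$
Hence $B(x_0,z)=(az^2+a')^{-3/2}$ for constants $a,a'$. By (5), $A(x_0,z)=\int_z^\infty\zeta B(x_0,\zeta)\,d\zeta$. This forces $a>0$ and $A=(z^2+a'/a)B$, contradicting Lemma 3. ∎

### Proof of Theorem C

For a function $\alpha\phi(s)$, an $\alpha$-unit vector $y$, and $\eta\perp y$, the fibre Hessian at $y$ is
$$(\phi-s\phi_s)\,\alpha(\eta)^2+\phi_{ss}\,\beta(\eta)^2 .\tag{18}$$
For $\phi=\phi_f$ we have $\phi-s\phi_s=f(b^2-s^2)$ and $\phi_{ss}=2f'(b^2-s^2)$, so (1) holds. By Lemma 1(a), with $c=-\tau$, we have $E(F_f)=0$ along great circles.

The function $F_f$ is even in $y$. By (18), it is a Finsler metric exactly when the inequalities in (c) hold. Thus all the listed metrics are locally projectively flat.

Conversely, let $F$ be locally projectively flat.

*Step 1: cases (a) and (b).* If $M^*=\emptyset$, then $F=\alpha+\beta$, where $\alpha$ and $\beta$ are the even and odd parts of $F$. In projective coordinates, the equation $y^kF_{x^ky^i}=F_{x^i}$ splits by parity in $y$. So $\alpha$ is projectively flat and $\beta$ is closed. This is case (a).

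Otherwise let $M'$ be a component of $M^*$. If $\nu\equiv0$ on $M'$, then $Z=M'$ in Lemma 5. So $M'$ is closed, and $M'=M$. By Section 4, we are in case (b). From now on assume $\nu\not\equiv0$ on $M'$.

*Step 2: $K>0$ and $\nu$ has a zero in $M'$.* Suppose not. In the unit tangent bundle of $F$, consider the disjoint open sets
$$O^\pm=\{y\text{ based in }M':\ r(y)\ne0,\ \pm\nu\,dt(y)>0\}.$$
Take a geodesic starting in $O^+$, and orient $t$ so that initially $z>0$ and $\nu>0$. While it stays in $M'$, it never becomes tangent to the axis, because the $t$-lines are geodesics of (13).

The inequalities $z>0$ and $\nu>0$ also persist. Indeed, $z'=\nu$, and either $\nu$ has no zero, or $K\le0$ and $\nu$ is nondecreasing in $t$ by (16). So $\Delta\ge0$ along the geodesic, and by Lemma 5 it never leaves $M'$. Hence $O^+$ is forward invariant under the geodesic flow.

A geodesic with $z=0$ at a point where $\nu\ne0$ passes from $O^-$ to $O^+$, since there $(\nu z)'=\nu^2>0$. So some nonempty open subset of $O^-$ is carried into $O^+$ and never returns. The flow preserves the Liouville measure of the compact unit tangent bundle, so this contradicts Poincaré recurrence.

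*Step 3: a compact totally geodesic hypersurface.* Let $\Sigma$ be a component of $\{\nu=0\}\subset M'$. Along paths in $\Sigma$ we have $\Delta=0$. By Lemma 5, $\Sigma$ is closed in $M$, hence compact.

Normalize the product charts along $\Sigma$ by $K=1$, $t|_\Sigma=0$ and $L(\partial_t)|_\Sigma=1$. By (15), only the sign of $t$ remains free, and $\nu=-t$. With $U=1+t^2$, formula (13) therefore defines a germ of a metric $\alpha$ along $\Sigma$. It has the geodesics of $F$, and it has curvature $1$ by (16).

*Step 4: the universal cover is the sphere.* Local diffeomorphisms preserving straight lines are projective transformations. So the universal cover $\tilde M$ has a developing map $\delta:\tilde M\to S^n$. This is a local diffeomorphism taking geodesics to great circles.

Let $\tilde\Sigma$ be a component of the preimage of $\Sigma$. Choose $\delta$ so that, near one point of $\tilde\Sigma$, it is an $\alpha$-isometry taking $\tilde\Sigma$ into the equator $\mathcal E$. A projective transformation is determined by its germ, so the same holds near every point of $\tilde\Sigma$. Since $\tilde\Sigma$ is complete, $\delta(\tilde\Sigma)=\mathcal E$.

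By Hopf–Rinow, any two points of $\tilde M$ are joined by a minimizing geodesic. We claim that it develops onto an arc of length at most $\pi$. Otherwise, let $p$ be its initial point and $p'$ the interior point at developed length $\pi$. Nearby semicircles lift to a family of geodesics from $p$ to $p'$. By the first variation formula they all have the same $F$-length. Replacing the initial piece by one of them gives a minimizing curve with a corner, which is impossible.

The claim shows that $\delta$ is injective. It also shows that the open image of $\delta$ contains the shorter arc between any two of its non-antipodal points. The image contains a pair $\pm x\in\mathcal E$. Every other point of $S^n$ lies on a shorter arc from $x$ to a point close to $-x$. So $\delta$ is a diffeomorphism.

*Step 5: identifying the metric.* Regard $F$ as a metric on $S^n$ whose geodesics are great circles, and let $\alpha,\tau$ be as in (3). At points of $\mathcal E$ we have $L=\alpha\phi_0(d\tau/\alpha)$. The function $\phi_0$ is the same at all these points, by (6) and the connectedness of $\mathcal E$.

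Let $y$ be a unit vector at $x\in\mathcal E$, and put $s=d\tau(y)$. Since $n\ge3$, there is a unit vector $\eta\in\mathbb R^{n+1}$ orthogonal to $x$, $y$ and the poles. It is parallel along the great circle tangent to $y$. That circle passes through $-x\in\mathcal E$ with velocity $-y$. By Lemma 1(b) and (18), the function $\phi_0-s\phi_0'$ is even.

By Whitney's theorem, $\phi_0-s\phi_0'=f(1-s^2)$ for some $f\in C^\infty[0,1]$. So $\phi_0-\phi_f(1,\cdot)$ solves $g-sg'=0$ and is linear in $s$. Hence the fibre Hessian of $F-F_f$ vanishes over $\mathcal E$.

By Lemma 1(b), this Hessian is parallel along great circles. Every great circle meets $\mathcal E$, so it vanishes everywhere. Thus $F-F_f$ is a 1-form, and it is closed because $E(F-F_f)=0$ along great circles. It is the odd part of $F$, so it descends to $M$. This is case (c). ∎

The reversibility in (c), up to an exact form on $S^n$, agrees with a general theorem of Álvarez Paiva [AP].

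## 6. Sharpness

**Example 1: both exceptions in Theorem B occur.** Let $(\alpha,\tau)$ be either the Euclidean metric with $\tau=x^n$, or the round metric with the height function. Put $\beta=d\tau$. Near $\{\tau=0\}$ consider
$$F=\alpha\,(1+b^2+s^2)+\tau\,d\tau .$$
This Finsler metric is locally projectively flat by Lemma 1(a). It is not Randers at any point, because its even part is not Riemannian. It belongs to the class in the conjecture: the form $\hat\beta=e^\tau d\tau/b$ has length $\hat b=e^\tau$, so $F=\alpha\hat\phi(\hat b^2,\hat\beta/\alpha)$ for a smooth $\hat\phi$.

Suppose $F$ had a Yu–Zhu form, with data $\tilde\alpha,\tilde\beta$, near a point where $\tau=0$. By Lemma 2, $\ker\tilde\beta=\ker d\tau$. So $\tilde\beta=d\tilde\tau$, where $\tilde\tau$ is a strictly monotone function of $\tau$ vanishing at $0$.

Let $\tilde c$ be the conformal factor and $\tilde\mu$ the curvature. The hypersurface $\{\tau=0\}$ is totally geodesic for $F$, hence for $\tilde\alpha$. So $\tilde c=0$ on it. The Ricci identity gives $d\tilde c=-\tilde\mu\,d\tilde\tau$. Therefore $\tilde c=-\tilde\mu\tilde\tau$ and $\tilde b^2=\text{const}-\tilde\mu\tilde\tau^2$.

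Points with $\tilde\tau=\pm\varepsilon$ thus have the same $\tilde b$. Their tangent norms are then related by a linear isometry that preserves the axis and the sign of $d\tau$. But for an axis vector $e$ with $d\tau(e)>0$, the difference $F(e)-F(-e)=2\tau\,d\tau(e)$ has opposite signs at these points. This is a contradiction.

The Euclidean example falls under alternative 1. The spherical example does not, since under alternative 1 all the levels of $\tau$ would be totally geodesic.

**Example 2: the normal form can fail at a Randers point.** Take a small closed ball $D\subset S^n$ centred at $x_0$. Choose height functions $\tau_k$ whose equators converge to an equator through $x_0$. Arrange that these equators and their limit are pairwise disjoint in $D$. Choose $\varepsilon_k>0$ so that the bands $\{\tau_k^2\le\varepsilon_k\}$ are also pairwise disjoint in $D$.

Let $f_k\not\equiv0$ vanish on $[0,1-\varepsilon_k]$, and form $F_{f_k}$ using $\tau_k$. It vanishes outside the $k$-th band. If the $f_k$ are small enough, then
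$$F=\alpha+\sum_kF_{f_k}$$
converges in $C^\infty$ to a projectively flat Finsler metric. All its tangent norms over $D$ are $(\alpha,\beta)$-norms.

On the $k$-th equator, $\phi-s\phi_s=1+f_k(1-s^2)$ is not analytic. So $F$ is non-Randers near that equator, with axis $\nabla\tau_k$.

Suppose $F$ had a normal form near $x_0$. Its Riemannian metric would have constant curvature and the same geodesics as $F$, so it would be analytic in projective coordinates. Its function $\tau$ solves $\nabla^2\tau=(c_0-\mu\tau)\alpha^2$, so it would be analytic too. For each large $k$, the gradient of $\tau$ would be nonzero and parallel to $\nabla\tau_k$ on an open set, and hence parallel to it everywhere near $x_0$. This is impossible for two different equators.

**Example 3: Theorem A fails for $n=2$.** On $\mathbb R^2$ let $F=\alpha_1+\alpha_2$, where
$$\alpha_1^2=y_1^2+2y_2^2,\qquad\alpha_2^2=\frac{(1+|x|^2)|y|^2-\langle x,y\rangle^2}{(1+|x|^2)^2}.$$
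Both summands are projectively flat, so $F$ is too. Simultaneous diagonalization shows that every tangent norm is an $(\alpha,\beta)$-norm.

Work where $x_1x_2\ne0$, so that the two quadratic forms are not proportional. Square roots of pairwise non-proportional positive binary quadratic forms are linearly independent, since their complex branch points differ. So $F_x$ is not Randers, and it determines the unordered pair $\{\alpha_1,\alpha_2\}$. Its isometry class therefore determines the eigenvalues of $\alpha_2^2$ relative to $\alpha_1^2$, up to simultaneous inversion.

The product and the sum of these eigenvalues are
$$\tfrac12(1+|x|^2)^{-3}\qquad\text{and}\qquad\big(\tfrac32+\tfrac12x_1^2+x_2^2\big)(1+|x|^2)^{-2}.$$
Their differentials are independent where $x_1x_2\neq0$. So the isometry class of $F_x$ is not constant along any curve there. In a normal form, however, the even parts of the tangent norms are isometric along the levels of $\tau$. Since $F$ is even, it has no normal form near these points.

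## References

[AP] J. C. Álvarez Paiva, *Asymmetry in Hilbert's fourth problem*, arXiv:1301.2524.

[BM] S. Bácsó and M. Matsumoto, *On Finsler spaces of Douglas type: a generalization of the notion of Berwald space*, Publ. Math. Debrecen 51 (1997), 385–406.

[LM] H. Liu and X. Mo, *Finsler warped product metrics of Douglas type*, Canad. Math. Bull. 62 (2019).

[LS] B. Li and Z. Shen, *On a class of projectively flat Finsler metrics*, arXiv:1510.06303.

[MT] V. S. Matveev and M. Troyanov, *The Binet–Legendre metric in Finsler geometry*, Geom. Topol. 16 (2012), 2135–2170.

[S] Z. Shen, *On projectively flat (α,β)-metrics*, Canad. Math. Bull. 52 (2009), 132–144.

[SLL] N. Solórzano, V. León and D. Lujerio, *Projective flatness of cylindrically symmetric Finsler metrics*, arXiv:2611.08747.

[W] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.

[WL] X. Wang and B. Li, *On Douglas general (α,β)-metrics*, arXiv:1606.08043.

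[Ya] G. Yang, *On a class of complete and projectively flat Finsler metrics*, arXiv:1512.06209.

[Y1] C. Yu, *Deformations and Hilbert's fourth problem*, arXiv:1209.0845.

[Y2] C. Yu, *Douglas metrics of (α,β) type*, arXiv:1609.04109.

[YZ] C. Yu and H. Zhu, *On a new class of Finsler metrics*, Differential Geom. Appl. 29 (2011), 244–254; arXiv:1209.0857.
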